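\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\title{R\'enyi entropy and majorization for cube projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Pang and Ky proved that the Shannon entropy of a one-dimensional projection
of the cube is largest in the diagonal direction. We strengthen this theorem
in two ways. First, in every dimension the diagonal maximizes the R\'enyi
entropy of every order $0\le\alpha\le1$. No larger range works in all
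dimensions, and in dimension $n$ the range ends at $1+(2+o(1))/(5n)$.
Second, the diagonal can be replaced by any unit vector whose coordinates
have modulus at most $1/8$: such a direction has at least the entropy of
every direction that majorizes it in squared coordinates. With a smaller
constant, one coordinate may be arbitrary. This proves the Schur concavity
conjectured by Madiman, Nayar and Tkocz outside an exponentially small part
of the sphere. Their conjecture is not settled in full.
\end{abstract}
\noindent\textbf{Keywords.} R\'enyi entropy; cube projections; majorization;
Schur concavity; exponential tilting.\\
\textbf{2020 Mathematics Subject Classification.} 60E15, 94A17, 52A40.

\section{Introduction}
Take independent uniform variables $U_1,U_2,\ldots$ on $[-1,1]$. For a unit
vector $a\in\R^n$, put
\[
 S_a=\sum_{i=1}^na_iU_i,\qquad T_n=\frac1{\sqrt n}\sum_{i=1}^nU_i,
\]
and denote their densities by $p_a$ and $q_n$. The R\'enyi entropy of order
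$\alpha$ is
\[
 h_\alpha(S_a)=\frac1{1-\alpha}\log\int_{\{p_a>0\}}p_a^\alpha,
\]
and $h_1=h$ is the Shannon entropy. Eskenazis, Nayar and Tkocz
\cite[Question~9]{ENT} asked whether $h(S_a)\le h(T_n)$. Pang \cite{Pang}
proved this for $n\ge150$, and Ky \cite{Ky} proved it in the other
dimensions. Our first theorem gives all the orders for which the inequality
holds in every dimension.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $0\le\alpha\le1$. Every unit vector $a\in\R^n$ satisfies
\begin{equation}\label{eq:main}
 h_\alpha(S_a)\le h_\alpha(T_n),
\end{equation}
with equality only when all $|a_i|$ are equal. For each $\alpha>1$ the
inequality fails in dimension two.
\end{theorem}

The second theorem removes the special role of the diagonal. Write
$a^2\prec b^2$ if $(a_i^2)$ is majorized by $(b_i^2)$. When $a$ is diagonal,
this holds for every unit vector $b$.

\begin{theorem}\label{thm:schur}
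There is an absolute constant $\varepsilon_0>0$ with the following property.
Let $a,b\in\R^n$ be unit vectors with $a^2\prec b^2$ and
$|a_1|\ge|a_2|\ge\cdots$. Suppose that
\[
 \text{\rm(i)}\quad |a_1|\le\frac18
 \qquad\text{or}\qquad
 \text{\rm(ii)}\quad a_2^2\le\varepsilon_0\sum_{i\ge2}a_i^2 .
\]
Then $h_\alpha(S_b)\le h_\alpha(S_a)$ for $0\le\alpha\le1$, with equality
only when $b^2$ is a permutation of $a^2$.
\end{theorem}

No smallness is required of $b$. For example, if $m\ge64$ is an integer and
$\|a\|_\infty^2\le1/m$, then
$h_\alpha(T_m)\le h_\alpha(S_a)\le h_\alpha(T_n)$ for $0\le\alpha\le1$.

\subsection{Context and earlier comparisons}
\paragraph{Schur concavity.}
For independent copies of a Gaussian mixture, the entropy of a weighted sum
is Schur concave in the squared weights \cite[Theorem~8]{ENT}. Madiman, Nayar
and Tkocz \cite{MNT} showed that this can fail for symmetric log-concave
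summands, and suggested that it holds for uniform ones. Their conjecture is
the case $\alpha=1$ of Theorem~\ref{thm:schur} without (i) or (ii).
We do not prove it in that generality. Condition (i) holds on a subset of
the sphere of normalized measure at least $1-2ne^{-n/128}$. Condition (ii)
covers, for large $m$, the directions $(1,m^{-1/2},\ldots,m^{-1/2})$ used
for the counterexample in \cite{MNT}. Section~\ref{sec:scope} explains the
obstacle in the remaining case.

\paragraph{R\'enyi entropies.}
For $0<\alpha<1$, Chasapis, Gurushankar and Tkocz \cite{CGT} proved that
$h_\alpha(S_a)$ is at most the entropy of a Gaussian of the same variance.
Theorem~\ref{thm:main} gives the sharp bound for each $n$. The expansions of
Bobkov and Marsiglietti \cite{BM} show that $h_\alpha(T_n)$ behaves
differently on the two sides of $\alpha=1$.

\paragraph{The curvature criterion.}
Put $V_a=-\log p_a$ and $V_n=-\log q_n$. Building on the moment comparisons
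of Lata\l a and Oleszkiewicz \cite{LO}, Bartczak, Nayar and Zwara
\cite[Section~8.3.1]{BNZ} noticed that the Shannon inequality follows if
$V_n'''\ge0$ on $(0,\sqrt n)$. Pang verified this for $n\ge150$ by tilting
and Fourier inversion; we quote his work through the account in \cite{Ky}.
A separate computer-assisted treatment of most lower dimensions is reported
in \cite[Section~10.18.1]{Senge}. We use two computer-assisted results
of Ky \cite[Theorems~1.1 and~3.1]{Ky}:
\begin{itemize}
\item[(K1)] for $3\le n\le6$, $h(S_a)<h(T_n)$ unless all $|a_i|$ are equal;
\item[(K2)] for $7\le n\le63$, $V_n'''\ge0$ on $(0,\sqrt n)$.
\end{itemize}
They enter only the proof of Theorem~\ref{thm:main} for $n\le63$.

\subsection{Quantitative results and outline}
Set $\delta(a,b)=\|b\|_4^4-\|a\|_4^4$. If $a^2\prec b^2$, this is positive
unless $b^2$ is a permutation of $a^2$.

\begin{theorem}\label{thm:stability}
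If $a,b$ are unit vectors with $a^2\prec b^2$ and $\|a\|_\infty\le1/8$, then
\[
 h(S_a)-h(S_b)\ge\frac{\|a\|_4^4\,\delta(a,b)}{1000}+\KL(p_b\Vert p_a).
\]
\end{theorem}

In a fixed large dimension, \eqref{eq:main} persists slightly beyond the
Shannon order. Let $\alpha_n$ be the supremum of all $\bar\alpha$ such that
\eqref{eq:main} holds for all unit $a\in\R^n$ and all
$0\le\alpha\le\bar\alpha$.

\begin{theorem}\label{thm:sharp}
We have $\displaystyle\lim_{n\to\infty}n(\alpha_n-1)=2/5$.
\end{theorem}

Section~\ref{sec:kernel} writes $p_a-p_b$ as the fourth derivative of a
unimodal kernel. For $n\ge7$, this makes Theorem~\ref{thm:main} a short
consequence of the known sign of $V_n'''$. Section~\ref{sec:curvature}
proves $V_a'''\ge0$ for unequal coefficients. It follows Pang's scheme, with
a new lower bound for the phase of the tilted characteristic function, and it
also lowers the analytic threshold for the diagonal from $150$ to $64$.
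In dimensions three through six the pointwise criterion fails. There we
subtract a multiple of the Shannon entropy from $\int p^\alpha$, choosing the
multiple by Ball's slicing theorem, and compare what remains.

\section{From logarithmic curvature to majorization}\label{sec:kernel}
Let $Z_0,Z_1,Z_2$ be independent, with $Z_j$ having density proportional to
$(1-x^2)^j$ on $[-1,1]$. Integration by parts gives
\begin{equation}\label{eq:stein}
 \E[Z_jf(Z_j)]=\frac{\E f'(Z_{j+1})}{2j+3}\qquad(j=0,1).
\end{equation}
For $m>0$ and $0\le d\le m$, let $J_{m,d}$ be the density of
$\sqrt{m+dZ_1}\,Z_2$. The density of $\sqrt\rho\,Z_2$ is at most
$15/(16\sqrt\rho)$, and its derivative is at most $5/(2\sqrt3\rho)$ in modulus.
By convexity, negative moments of $m+dZ_1$ are largest at $d=m$. Since
$\E(1+Z_1)^{-1/2}=4\sqrt2/5$ and $\E(1+Z_1)^{-1}=3/2$, the density
$J_{m,d}$ is $C^1$ and
\begin{equation}\label{eq:J}
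 \|J_{m,d}\|_\infty\le\frac3{2\sqrt{2m}},\qquad
 \|J_{m,d}'\|_\infty\le\frac{5\sqrt3}{4m}.
\end{equation}
The next lemma is an exact form of the pairwise averaging in
\cite{LO,Pang}.

\begin{lemma}\label{lem:kernel}
Let $a,b$ be unit vectors with $a^2\prec b^2$ and $\delta=\delta(a,b)>0$.
Then, as distributions,
\[
 p_a-p_b=\frac\delta{180}K'''',
\]
where $K$ is an even unimodal $C^1$ probability density on
$[-\|a\|_1,\|a\|_1]$ with variance at most $1/3$. It is a mixture of
convolutions of $J_{m,d}$ with laws of weighted sums $Y$ of $n-2$ uniform
variables, where $\E Y^2=(1-m)/3$. If $a$ is diagonal, we may arrange that
$m\ge1/(n-1)$ throughout.
\end{lemma}
\begin{proof}
Consider two coefficients $c_1,c_2\ge0$, and put $m=c_1^2+c_2^2$ and
$d=2c_1c_2$. Comparison of densities shows that $c_1U_1+c_2U_2$ has the law
of $\sqrt{m+dZ_0}\,U_1$. Let $Y$ be the sum of the other terms. For smooth
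$W$, put $F(\rho)=\E W(\sqrt\rho\,U_1+Y)$. Two uses of \eqref{eq:stein} give
$F''(\rho)=\frac1{60}\E W''''(\sqrt\rho\,Z_2+Y)$, and a third gives
\[
 \frac{\partial}{\partial d}\E F(m+dZ_0)
 =\frac d{180}\E W''''\bigl(\sqrt{m+dZ_1}\,Z_2+Y\bigr).
\]
Up to signs and order, $a$ is obtained from $b$ by finitely many steps, each
of which fixes $m$ and increases $d$ for one pair. Since
$c_1^4+c_2^4=m^2-d^2/2$, the integrals of $d$ over these steps add up to
$\delta$. This proves the formula.

Convolution and mixing preserve even unimodality. Each component has variance
$m/7+(1-m)/3$. The support claim holds because $c_1+c_2=\sqrt{m+d}$
increases with $d$. If $a$ is diagonal, transfer mass from a largest to a
smallest squared coefficient until one of them equals $1/n$, and repeat.
These two squares have sum at least $1/(n-1)$.
\end{proof}

Put $\psi=-K'\ge0$ on $(0,\infty)$. Then
\begin{equation}\label{eq:nu}
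 d\nu=2x\psi(x)\,dx\quad\text{is a probability measure, and}\quad
 \int x^2\,d\nu\le1.
\end{equation}
Let $W$ be even, $C^1$ and piecewise $C^3$ on $(-\|a\|_1,\|a\|_1)$, with
$W'''\ge0$ near the right endpoint and $\E W(S_a)<\infty$. Then
\begin{equation}\label{eq:peano}
 \E W(S_a)-\E W(S_b)=\frac\delta{90}\int_{(0,\|a\|_1)}\psi\,dW''.
\end{equation}
For $W(x)=(|x|-\xi)_+^2$ this follows from the lemma by mollification.
In general, insert
$W(x)=W(0)+\frac12W''(0+)x^2+\frac12\int(|x|-\xi)_+^2\,dW''(\xi)$ and apply
Tonelli's theorem; the negative part of $dW''$ is finite.

\begin{proposition}\label{prop:criterion}
Suppose that $V_a$ is $C^3$ and $V_a'''\ge0$ on $(0,\|a\|_1)$. If
$a^2\prec b^2$ and $\delta(a,b)>0$, then $h_\alpha(S_b)<h_\alpha(S_a)$ for
$0\le\alpha\le1$.
\end{proposition}
\begin{proof}
For $\alpha=0$, use $\|b\|_1<\|a\|_1$. For $\alpha=1$, \eqref{eq:peano} gives
\begin{equation}\label{eq:shannon}
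 h(S_a)-h(S_b)=\frac\delta{180}\int\frac{V_a'''(x)}x\,d\nu+\KL(p_b\Vert p_a)>0.
\end{equation}
Otherwise put $\beta=1-\alpha$ and $W=e^{\beta V_a}$. Since $p_a$ is even and
log-concave, $W'''=\beta W(V_a'''+3\beta V_a'V_a''+\beta^2V_a'^3)\ge0$ on the
positive half of the support. Strict concavity of $z^\alpha$ and
\eqref{eq:peano} yield
$\int p_a^\alpha-\int p_b^\alpha>\alpha[\E W(S_a)-\E W(S_b)]\ge0$.
\end{proof}

\section{Logarithmic curvature for unequal coefficients}\label{sec:curvature}
\subsection{Tilted variables and their phase}
Tilt the uniform law on $[-1,1]$ by $e^{\ell u}$, where $\ell>0$. The mean,
the variance and the negative of the third cumulant are
\[
 L(\ell)=\coth\ell-\frac1\ell,\qquad v(\ell)=L'(\ell),\qquad k(\ell)=-L''(\ell).
\]
The characteristic function $\varphi_\ell$ of the centered tilted variable
has no real zeros. Let $\chi_\ell$ be its continuous argument, with
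$\chi_\ell(0)=0$.

\begin{lemma}\label{lem:tilt}
The function $v$ decreases from $1/3$, and $\ell^2v$ increases to $1$.
Moreover $v\ge1/3-\ell^2/15$, $0<k\le2\min\{\ell,1\}v^{3/2}$, and
$k\ge\ell/12$ for $\ell\le1$. For $s>0$,
\begin{gather*}
 1-\frac{vs^2}2\le|\varphi_\ell(s)|\le\frac1{\sqrt{1+vs^2}},\qquad
 |\im\varphi_\ell(s)|\le\frac{ks^3}6,\\
 \chi_\ell(s)\ge\frac{ks^3}{6(1+3vs^2/5)},\qquad
 \chi_\ell(s)\le\frac{ks^3}{6(1-vs^2/2)}\quad\text{if }vs^2<2.
\end{gather*}
\end{lemma}
The proof is in Appendix~\ref{app:tilt}. Bounds of this kind for the
skewness, modulus and imaginary part are due to Pang; see
\cite[Section~6.2]{Ky}.

Take positive coefficients $a_i$ and $\lambda>0$. With $\ell_i=a_i\lambda$, put
\[
 x=\sum a_iL(\ell_i),\quad \sigma^2=\sum a_i^2v(\ell_i),\quad
 \kappa=\sum a_i^3k(\ell_i),\quad v_i=\frac{a_i^2v(\ell_i)}{\sigma^2},\quad
 \gamma=\frac\kappa{\sigma^3}.
\]
As $\lambda$ ranges over $(0,\infty)$, the point $x$ ranges over
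$(0,\|a\|_1)$. If $\|a\|_2=1$, then
\begin{equation}\label{eq:share}
 x\le\lambda/3,\qquad\sigma^2\le1/3,\qquad\max_iv_i\le\|a\|_\infty^2 .
\end{equation}
Indeed, if $a_1$ is largest, then $v_i\le v_1$ and $\sigma^2\ge v(\ell_1)$ by
the two monotonicity statements in the lemma. Thus tilting never makes the
largest share of the variance worse.

\subsection{Small coefficients}
\begin{proposition}\label{prop:curvature}
If $\max v_i\le1/64$, then at the corresponding point $x$,
\[
 V_a'''\ge\frac{\kappa}{26\sigma^6},\qquad
 \lambda\sigma-0.16\le\sigma V_a'\le\lambda\sigma,\qquad \sigma^2V_a''\le1.12.
\]
As $\max v_i\to0$, uniformly in all other parameters,
\begin{equation}\label{eq:asymptotic}
 V_a'''\sim\frac\kappa{\sigma^6},\qquad V_a''\sim\frac1{\sigma^2},\qquad
 \lambda-V_a'\sim\frac\kappa{2\sigma^4}.
\end{equation}
\end{proposition}
\begin{proof}
The standardized tilted sum has density proportional to
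$p_a(x+\sigma y)e^{\lambda\sigma y}$. Its characteristic function is
$\Phi(t)=\prod\varphi_{\ell_i}(a_it/\sigma)=r(t)e^{i\chi(t)}$. Define
\[
 I_j=\int_0^\infty t^j\re\Phi\,dt\quad(j=0,2),\qquad
 I_j=\int_0^\infty t^j\im\Phi\,dt\quad(j=1,3).
\]
Fourier inversion gives $\sigma V_a'=\lambda\sigma-I_1/I_0$,
$\sigma^2V_a''=I_2/I_0+I_1^2/I_0^2$, and
\begin{equation}\label{eq:third}
 \sigma^3V_a'''=\frac{I_3-c_*I_1}{I_0},\qquad
 c_*=\frac{3I_2}{I_0}+\frac{2I_1^2}{I_0^2}.
\end{equation}
Let $\epsilon\ge\max v_i$. Since $\sum v_i=1$, Lemma~\ref{lem:tilt} and
concavity of the logarithm give $\gamma\le2\sqrt\epsilon$ and, for
$\epsilon t^2<2$,
\begin{equation}\label{eq:sandwich}
 \Bigl(1-\frac{\epsilon t^2}2\Bigr)^{\frac1\epsilon}\le r
 \le(1+\epsilon t^2)^{-\frac1{2\epsilon}},\qquad
 \frac{\gamma t^3/6}{1+3\epsilon t^2/5}\le\chi\le\frac{\gamma t^3/6}{1-\epsilon t^2/2}.
\end{equation}
Take $\epsilon=1/64$ and $R(t)=(1+t^2/64)^{-1/2}$. For every $t>0$,
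\begin{equation}\label{eq:envelope}
 r\le R^{64},\qquad |\im\Phi|\le\frac{\gamma t^3}6R^{63}.
\end{equation}
The second bound uses $|\sin\sum\chi_i|\le\sum|\sin\chi_i|$ and the first
bound with one factor omitted. On $[0,4]$ we have
\[
 0\le\chi\le\theta(t):=\frac{16t^3}{3(128-t^2)}\le\frac{t^3}{21}<\pi.
\]
Hence $1-\cos\chi\le t^6/882$ on $[0,4]$, and this is trivial for $t>4$.
The beta integrals in Appendix~\ref{app:integrals} now give
\[
 1.246-\frac{25.8}{882}\le I_0\le1.269,\qquad I_2\le1.331,\qquad
 |I_1|\le\frac{4.52}{24}.
\]
In particular $I_0\ge1.216$, $|I_1|\le0.189$, and $c_*<c:=10/3$.

As in Pang's argument, we split $I_3-cI_1$ according to the sign of its
weight. On $[0,4]$, $\sin\chi\ge\chi\sin\theta/\theta$. Therefore
\[
 I_3-cI_1=\int_0^\infty t(t^2-c)\im\Phi\,dt\ge\frac\gamma6(N_0-N_1-N_2),
\]
where
\begin{gather*}
 N_0=\int_{\sqrt c}^4G(t)\,dt,\qquad
 G(t)=t^4(t^2-c)\frac{(1-t^2/128)^{64}}{1+3t^2/320}\,
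      \frac{\sin\theta(t)}{\theta(t)},\\
 N_1=\int_0^{\sqrt c}t^4(c-t^2)R^{63}dt,\qquad
 N_2=\int_4^\infty t^4(t^2-c)R^{63}dt.
\end{gather*}
Appendix~\ref{app:integrals} shows that $N_0>3.73$ and $N_1,N_2<1.71$. Thus
$I_3-cI_1>\gamma/20$. Since $\im\Phi\ge0$ on $[0,4]$, we also have
$(16-c)I_1\ge\gamma(N_0-N_2)/6>0$. The three stated bounds follow from
\eqref{eq:third} and the formulas preceding it.

As $\epsilon\to0$, \eqref{eq:sandwich} gives $\Phi\to e^{-t^2/2}$ and
$\gamma^{-1}\im\Phi\to t^3e^{-t^2/2}/6$, with \eqref{eq:envelope} as a
majorant. So $(I_0,I_1/\gamma,I_2,I_3/\gamma)$ tends uniformly to
$\sqrt{\pi/2}\,(1,\frac12,1,\frac52)$, which proves \eqref{eq:asymptotic}.
\end{proof}

\subsection{One unrestricted coefficient}
\begin{proposition}\label{prop:dominant}
There is $\varepsilon_0\in(0,1/64]$ such that the following holds. Let
$\|a\|_2=1$, $\|a\|_\infty^2\le\varepsilon_0$ and $A\ge\|a\|_\infty$. Let $p$
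be the density of $AU_0+S_a$, with $U_0$ a further independent uniform
variable. Then $V=-\log p$ satisfies $V'''\ge0$ on the positive half of the
support.
\end{proposition}
\begin{proof}
Keep $x,\sigma,\gamma,\Phi$ for the quantities attached to $a$ and $\lambda$.
Put $\ell_0=A\lambda$ and $v_0=A^2v(\ell_0)/\sigma^2$. We must consider
$V'''$ at $\xi=AL(\ell_0)+x$. If $v_0\le1/64$,
Proposition~\ref{prop:curvature} applies to the whole sum.

\emph{Case $v_0\ge9$.}
First we show that $p_a'''\le0$ on $[4/3,\infty)$. By \eqref{eq:share}, such
points come from tilts of size at least $4$. The product $\lambda\sigma$ is
increasing and exceeds $2$ at $\lambda=4$. So at these points
Proposition~\ref{prop:curvature} gives $V_a'^2\ge3V_a''$, and
$p_a'''=-p_a(V_a'^3-3V_a'V_a''+V_a''')\le0$.

For the present tilt, $\lambda^2\sigma^2v_0=\ell_0^2v(\ell_0)<1$, so
$\lambda\sigma<1/3$. At $\lambda=1$ we have $\sigma>0.57$. Consequently
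$\lambda<1$, $\sigma>0.57$ and $x<1/3$. Since
$(1-L)^2-v=2L(\coth\ell-1)>0$, we get
$A-\xi\ge\sigma\sqrt{v_0}-x>4/3$. Now $2Ap=1-s$, where
\[
 s(\xi)=\Pr(S_a>A-\xi)+\Pr(S_a>A+\xi).
\]
Unimodality gives $s',s''\ge0$, and $s'''=p_a''(A-\xi)-p_a''(A+\xi)\ge0$.
Hence $V'''=(-\log(1-s))'''\ge0$.

\emph{Case $1/64\le v_0\le9$.}
Let $X_0$ be the centered tilted copy of $AU_0/\sigma$, with characteristic
function $\Phi_0$, and put $\omega=\min\{\ell_0,1\}$. Since $\ell_i\le\ell_0$,
Lemma~\ref{lem:tilt} gives $|\im\Phi_0|\le9\omega t^3$ and
$\gamma\le2\omega\sqrt{\varepsilon_0}$. Formula \eqref{eq:third} holds for $V$
with $\Phi_0\Phi$ in place of $\Phi$. Replace $\Phi$ by $e^{-t^2/2}$ and let
$\varepsilon_0\to0$. By \eqref{eq:sandwich} and \eqref{eq:envelope}, the
integrals $I_0,I_2$ change by $o(1)$, while $I_1,I_3$ are $O(\omega)$ and
change by $o(\omega)$. Thus, uniformly,
\[
 \sigma^3V'''(\xi)=-(\log w)'''(0)+o(\omega),
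\]
where $w$ is the density of $X_0$ plus an independent standard Gaussian.
Here $w(0)$ is bounded below, by Jensen's inequality. It remains to bound
$-(\log w)'''(0)/\omega$ below by a positive constant.

The number $(\log w)'''(0)$ is the third cumulant of the law of $X_0$
reweighted by $e^{-y^2/2}$. This is a Gaussian law restricted to an interval
whose midpoint lies to the left of the Gaussian center. Its third cumulant is
negative by the reflection argument in Appendix~\ref{app:tilt}. That argument
includes the limit $\ell_0=\infty$, where the interval is a half-line.
Compactness therefore settles every range $\ell_0\ge\eta>0$.

As $\ell_0\to0$, put $A'=A/\sigma$, which stays in a compact subset of
$(0,\infty)$. After an affine change of variable, the reweighted density is
proportional to $e^{\tau u-A'^2u^2/2}$ on $[-1,1]$, where
$\tau=\ell_0+A'^2L(\ell_0)\asymp\ell_0$. Its third cumulant is
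$\tau\kappa_4+O(\tau^3)$, where $\kappa_4$ is the fourth cumulant at $\tau=0$.
The density at $\tau=0$ minus the Gaussian density of the same variance has
signs $-,+,-$ on $(0,\infty)$. Hence $\kappa_4<0$, uniformly in $A'$ by
continuity. This gives the required bound.
\end{proof}

\section{Dimensions three through six}\label{sec:small}
\begin{proposition}\label{prop:small}
Let $3\le n\le6$, $0<\alpha<1$, $\beta=1-\alpha$ and $M=1/\sqrt2$. For every
unit vector $a$,
\[
 \int q_n^\alpha-\int p_a^\alpha\ge\alpha\beta M^{-\beta}\,[h(T_n)-h(S_a)].
\]
\end{proposition}

Ball's theorem \cite{Ball} states that $p_a\le M$ for every unit $a$. The
function $\phi(z)=z^\alpha+\alpha\beta M^{-\beta}z\log(z/M)$ is concave on
$[0,M]$, so $\int\phi(q_n)-\int\phi(p_a)\ge\int\phi'(q_n)(q_n-p_a)$. Put
\[
 V=V_n,\qquad H=\log(M/q_n)\ge0,\qquad W=e^{\beta H}-\beta H.
\]
Then $\phi'(q_n)=\alpha M^{-\beta}(W+\beta)$. By \eqref{eq:peano}, it suffices
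to prove $\int\psi\,dW''\ge0$. This assertion is invariant under scaling.
Away from the knots,
\begin{equation}\label{eq:W}
 W'''=\beta(e^{\beta H}-1)V'''+e^{\beta H}(3\beta^2V'V''+\beta^3V'^3)
 \ge\beta^2e^{\beta H}\Omega,
\end{equation}
where $\Omega=3V'V''-H\max\{-V''',0\}$. If the density is proportional to $P$
and $u=-P'$, then
\begin{equation}\label{eq:Vu}
 V'=\frac uP,\qquad V''=\frac{u'}P+V'^2,\qquad
 V'''=\frac{u''}P+3V'V''-V'^3.
\end{equation}
On the outermost cell $P$ is a pure power, and $V'''>0$ there.

\subsection{Dimension three}
Multiply all variables by $\sqrt3$. Then $P=3-x^2$ on $[0,1]$ and
$P=(3-x)^2/2$ on $[1,3]$. On both open cells $V'''>0$, so
$W'''\ge\beta^2(3V'V''+HV''')$. Also $e^{H(1)}=\sqrt{8/3}$, whence
$H(1)>0.49$ and $e^{H(1)}<1.633$. Therefore
\[
 \frac{W'''}{\beta^2x}\ge\frac{12(3+x^2)}{(3-x^2)^3}\quad(0<x<1),\qquad
 \frac{W'''}{\beta^2x}\ge\frac{13.96}{x(3-x)^3}\quad(1<x<3).
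\]
These bounds are at least $4/3$ everywhere and at least $1.7$ for $x\ge1/2$.
At $x=1$, $V''$ drops by $3/2$. So $W''$ drops by
$\frac32\beta(e^{\beta H(1)}-1)\le0.95\beta^2$.

In these units, $K$ is a mixture of convolutions of $J_{m,d}$ with the law of
$cU_3$, where $c^2=3-m\le3/2$. By \eqref{eq:J}, each has derivative bounded by
\[
 \min\Bigl\{\frac{5\sqrt3}{4m},\ \frac3{4c\sqrt{2m}}\Bigr\}<0.78;
\]
use the first entry for $c^2\le1/6$ and the second otherwise. Thus
$\psi\le0.78$ and $\nu([0,1/2])\le1/5$. It follows that
\[
 \beta^{-2}\int\psi\,dW''
 \ge\frac12\Bigl(\frac15\cdot\frac43+\frac45\cdot1.7\Bigr)-0.95\cdot0.78>0.
\]

\subsection{Dimension four}
In the original units, $P=4-6x^2+3x^3$ on $[0,1]$, $P=(2-x)^3$ on $[1,2]$,
and $H=\log(3\sqrt2/P)$. The function $W$ is $C^2$. We claim that
\begin{equation}\label{eq:four}
 \Omega\ge\tfrac65\bigl(x-\tfrac14\bigr).
\end{equation}
On $(1,2)$, $\Omega\ge27$. Brunn's theorem says that $P^{1/3}$ is concave,
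that is, $V''\ge V'^2/3$. So on $(0,1)$, \eqref{eq:Vu} gives
$V'''\ge-18/P$ and $\Omega\ge3(uV''-6H)/P$.

On $[0,2/3]$ we have $u\ge6x$, $u'\ge0$, $P\le4$ and $V'\ge2x$. Hence
$V''\ge3-\frac92x+4x^2\ge\frac32$. By convexity, $H\le0.06+x$ there. Thus
$\Omega\ge9(x-0.12)/P$. This implies \eqref{eq:four}, because $P\ge3.9$ when
$x\le0.12$. On $[2/3,1]$ we have $u\ge3$ and
\[
 P^2(V''-3)=9x(1-x)(3x^4-9x^3+16x-8)\ge0,
\]
the last factor being concave and positive at both ends. Since
$1\le P\le20/9$, we get $\Omega\ge3(0.32+6\log P)/P\ge0.96$. This proves
\eqref{eq:four}.

As $H$ is increasing, \eqref{eq:W} and \eqref{eq:four} give
$W'''\ge\frac65\beta^2e^{\beta H(1/4)}(x-\frac14)$. Finally,
$\int\psi(x)(x-\frac14)\,dx=\frac12-\frac14K(0)>0$, since $m\ge1/3$ and
\eqref{eq:J} give $K(0)<2$.

\subsection{Dimensions five and six}
We show that $\Omega\ge0$. Scale to the density $f_n$ of a sum of $n$ uniform
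variables on $[-\frac12,\frac12]$, so that $H=\log(\sqrt{2/n}/f_n)$. On each
cell it suffices to find $c>0$ with $cH\le3$ and $V'''+cV'V''\ge0$. By
\eqref{eq:Vu}, the latter condition reads
\begin{equation}\label{eq:cell}
 u''P^2+u\bigl[(3+c)Pu'+(2+c)u^2\bigr]\ge0.
\end{equation}

\emph{Central cell.} Here $H<1$ and we take $c=3$. The polynomials are
\[
 P=115-120t^2+48t^4\ \ (n=5,\ t\le\tfrac12),\qquad
 P=66-60t^2+30t^4-10t^5\ \ (n=6,\ t\le1).
\]
For $t\le1/2$, both satisfy $-u''\le6u$ and $u'\ge P$, which gives
\eqref{eq:cell}. For $n=6$ and $t=1-s\in[1/2,1]$, we have $48\le u\le60$ and
$120\le-u''\le216$. Thus $P\le26+60s$ and $-u'\le40-120s$, and
\[
 P\Bigl(-\frac{u''}uP-6u'\Bigr)\le\frac32(26+60s)(238-300s)
 \le\frac3{10}\cdot184^2<5u^2.
\]

\emph{Intermediate cell.} Put $y=n/2-t\in[1,2]$, $z=1-1/y\in[0,1/2]$ and
$A_j=1-nz^j$. Then $P=y^{n-1}-n(y-1)^{n-1}$.

For $n=5$ we have $H<3$ and take $c=1$. The left side of \eqref{eq:cell} is
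$24y^9[A_1A_4^2+40z^2(1-z)^2A_3]$. This is clearly nonnegative for
$z\le1/5$. Moreover $4A_3-3A_4^2=1-20z^3+30z^4-75z^8>0$ on $[0,1/2]$. So for
$z\ge1/5$ the bracket is at least $\frac43A_3(1-5z+\frac{15}2z^2)>0$.

For $n=6$ we have $H<9/2$ and take $c=2/3$. The left side is
\[
 \tfrac{20}3y^{12}A_4\bigl[9A_2A_5^2/A_4-5A_4^2+330z^3(1-z)^2\bigr].
\]
Here $A_2\ge-1/2$, $5/8\le A_4\le1$, and
$0\le A_5^2-A_4=6z^4(1-2z)+36z^{10}\le A_4/9$. So the bracket is at least
$\frac72-z^2[54-330z(1-z)^2]$. This is positive for $z\le1/4$, and also on
$[1/4,1/2]$, where $z(1-z)^2\ge1/8$. Proposition~\ref{prop:small} is proved.

\section{Proofs of the entropy comparisons}\label{sec:completion}
\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Discard the zero coefficients of $a$ and take the others positive. Under (i),
\eqref{eq:share} and Proposition~\ref{prop:curvature} give $V_a'''>0$. Under
(ii), the case $a_2=0$ is trivial; otherwise rescale and use
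Proposition~\ref{prop:dominant}. Now apply Proposition~\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cases $n=1$ and $\alpha=0$ are immediate. For $n=2$, let
$r=|a_2/a_1|\le1$. The density is a trapezoid, and
$\int p_a^\alpha=|2a_1|^{1-\alpha}(1+\frac{1-\alpha}{1+\alpha}r)$. Hence
\[
 \frac d{dr}h_\alpha(S_a)
 =\frac{(1-r)(1-\alpha r)}{(1+r^2)(1+\alpha+(1-\alpha)r)},
\]
also for $\alpha=1$. The unique maximum is at $r=1$ if $\alpha\le1$, and at
$r=1/\alpha$ if $\alpha>1$. For $3\le n\le6$, combine
Proposition~\ref{prop:small} with (K1). For $7\le n\le63$, combine
Proposition~\ref{prop:criterion} with (K2). For $n\ge64$, use
Theorem~\ref{thm:schur}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
For $\lambda\le8$ all $\ell_i$ are at most $1$, so
$\kappa\ge\lambda\|a\|_4^4/12\ge x\|a\|_4^4/4$. Since $\sigma^6\le1/27$,
Proposition~\ref{prop:curvature} gives $V_a'''(x)\ge x\|a\|_4^4/4$. By
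concavity of $L$, these tilts cover $0<x\le5/2<8L(1)$. By \eqref{eq:nu}, that
interval has $\nu$-measure at least $21/25$. Insert this into
\eqref{eq:shannon} and note that $21/(25\cdot4\cdot180)>1/1000$.
\end{proof}

\section{The sharp asymptotic range of orders}\label{sec:sharp}
For the diagonal, put $\ell=\lambda/\sqrt n$. Then $x=\sqrt nL(\ell)$,
$\sigma^2=v$ and $\kappa=k/\sqrt n$. The ratio $k/(\ell v^2)$ tends to $6/5$
at zero and to $2$ at infinity, so it is bounded. Thus \eqref{eq:asymptotic}
gives, uniformly in $\ell>0$,
\begin{equation}\label{eq:diagonal}
 V_n'\sim\sqrt n\,\ell,\qquad V_n''\sim\frac1v,\qquad
 \frac{nV_n'''}{V_n'V_n''}\sim\frac k{\ell v^2}\ge\frac65 .
\end{equation}
The last inequality is proved in Appendix~\ref{app:tilt}. For
$\alpha=1+\beta>1$ we use
\[
 (q_n^\beta)'''=\beta q_n^\beta\bigl(3\beta V_n'V_n''-V_n'''-\beta^2V_n'^3\bigr).
\]

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
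Fix $\vartheta<2/5$. For large $n$ and $0<\beta\le\vartheta/n$,
\eqref{eq:diagonal} shows that $W=-q_n^\beta$ has $W'''\ge0$ on
$(0,\sqrt n)$. Convexity of $z^\alpha$ and \eqref{eq:peano} give
\[
 \int p_a^\alpha-\int q_n^\alpha\ge\alpha[\E W(T_n)-\E W(S_a)]\ge0,
\]
which is \eqref{eq:main}. Hence $\liminf n(\alpha_n-1)\ge2/5$.

Now fix $\vartheta>2/5$, put $\beta=\vartheta/n$, and let $n$ be large.
Let $b$ be obtained from the diagonal by unbalancing its first two
coordinates, and let $K_b$ be the kernel of Lemma~\ref{lem:kernel}. Convexity
gives
\[
 \int q_n^\alpha-\int p_b^\alpha\ge\frac{\alpha\delta}{180}\int K_b''''\,p_b^\beta.
\]
As $b$ tends to the diagonal, $K_b$ converges in $C^4$ to the convolution $K$
of $J_{2/n,2/n}$ with the density of $Y=n^{-1/2}\sum_{i=3}^nU_i$. Also
$p_b^\beta\to q_n^\beta$ uniformly. So \eqref{eq:main} fails as soon as
$\int K''''q_n^\beta>0$. Since $K$ vanishes to high order at $\pm\sqrt n$, we
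may integrate by parts. With $\nu_n$ associated to $K$ as in \eqref{eq:nu},
\[
 \frac n\beta\int K''''q_n^\beta=\int F_n\,d\nu_n,\qquad
 F_n(x)=\frac{n\,(q_n^\beta)'''(x)}{\beta x}.
\]
By \eqref{eq:diagonal}, $F_n\to27(\vartheta-2/5)$ uniformly on bounded
intervals. Put $\eta=1-x/\sqrt n=1-L(\ell)$, so that $(1+\ell)\eta\le2$.
The same estimates give, with $C$ depending only on $\vartheta$,
\[
 F_n\ge-C\Bigl(\frac k{Lv^3}+\frac{\ell^3}L\Bigr)\ge-C'\eta^{-3}.
\]
For any $x_0>0$, the interval $[x_0,\sqrt n/2]$ therefore contributes at least
$-8C'/x_0^2$, by \eqref{eq:nu}. For $\eta\le1/2$, \eqref{eq:J} and the volume
of a simplex give
\[
 \psi(x)\le2n\Pr\Bigl(\sum_{i=3}^n(1-U_i)\le n\eta\Bigr)
 \le2n\frac{(n\eta/2)^{n-2}}{(n-2)!}\le2e^2n\Bigl(\frac{e\eta}2\Bigr)^{n-2}.
\]
So the negative contribution of $[\sqrt n/2,\sqrt n]$ tends to zero. Letting
$n\to\infty$ and then $x_0\to\infty$, we obtain
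$\liminf\int F_n\,d\nu_n\ge27(\vartheta-2/5)>0$. Thus
$\alpha_n\le1+\vartheta/n$ for all large $n$.
\end{proof}

\section{Verification and scope}\label{sec:scope}
Apart from (K1) and (K2), the proofs use only the polynomial identities and
the evaluations of elementary functions displayed here. The constant $1/8$
has not been optimized, and $\varepsilon_0$ comes from a compactness argument.

The pointwise criterion cannot accommodate two unrestricted coefficients.
If the other coefficients have Euclidean norm tending to zero, the density
tends to a trapezoid. The derivative of its negative logarithm is not convex
on the positive half of the support. A proof of the full conjecture of
\cite{MNT} must therefore show that the integral in \eqref{eq:shannon} is
nonnegative when its integrand changes sign. We leave this open.

\appendix
\section{Inequalities for the tilted uniform law}\label{app:tilt}
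\paragraph{Series bounds.}
With $\omega$ running over the nonzero multiples of $\pi$,
\[
 L=\sum_\omega\frac\ell{\omega^2+\ell^2},\qquad
 \frac13-v=\sum_\omega\frac{\ell^2(3\omega^2+\ell^2)}{\omega^2(\omega^2+\ell^2)^2},\qquad
 k=\sum_\omega\frac{2\ell(3\omega^2-\ell^2)}{(\omega^2+\ell^2)^3}.
\]
Comparing terms gives
\begin{equation}\label{eq:series}
 k\le\frac{2\ell}{15},\qquad k\le L,\qquad\frac{\ell k}2\le\frac13-v.
\end{equation}
The first inequality integrates to $v\ge1/3-\ell^2/15$. For $\ell\le1$, all
terms of $k$ are positive, and those with $\omega=\pm\pi$ give $k\ge\ell/12$.

Put $y=\ell/\sinh\ell$. Then $\ell^2v=1-y^2$ is increasing, and
$\ell^3k/2=1-y^2\ell\coth\ell$. For $\ell\ge4/3$ we have
$\ell\coth\ell\ge3/2$, so $\ell^3k/2\le1-\frac32y^2\le(\ell^2v)^{3/2}$.
For $\ell\le4/3$ we have $k\le\frac8{45}\min\{\ell,1\}$ and
$2v^{3/2}\ge2(29/135)^{3/2}>\frac8{45}$. This proves the skewness bound.

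\paragraph{Reflection.}
The following argument is a simple case of the GHS-type inequalities of
\cite{EMN}. Let $f$ be an exponential or Gaussian density restricted to an
interval, translated to have mean zero. Suppose that the right endpoint $y_0$
is closer to zero than the left one. Then $D(y)=f(y)-f(-y)$ has constant sign
on $(0,y_0)$, and is nonpositive and not identically zero beyond $y_0$. Since
$\int_0^\infty yD=0$, it is positive on $(0,y_0)$. Hence, if $g$ is odd and
$g(y)/y$ is nondecreasing on $(0,\infty)$,
\[
 \int gf=\int_0^\infty\Bigl(\frac{g(y)}y-\frac{g(y_0)}{y_0}\Bigr)yD(y)\,dy\le0.
\]
For $g(y)=y^3$ the inequality is strict. In particular $k>0$, and $v$ is
decreasing. Since $|(\sin u/u)'|\le u/3$, we may also take
$g(y)=s^3y^3/6\pm\sin sy$. This gives $|\im\varphi_\ell(s)|\le ks^3/6$.

\paragraph{Modulus and phase.}
We have $\re\varphi_\ell(s)\ge1-vs^2/2$. This gives the lower bound for the
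modulus. For $vs^2<2$ it also gives $|\chi_\ell|<\pi/2$, and then
$|\chi_\ell|\le|\tan\chi_\ell|$ yields the upper bound for the phase.

Put $B=\sinh^{-2}\ell=\ell^{-2}-v$ and $E=\csc^2s-s^{-2}-1/3$. The Laurent
series of $\csc^2$ gives $E\ge s^2/15$ for $0<s<\pi$, and $E\ge1/2$ for
$s>\pi$. Multiples of $\pi$ are covered by continuity. Direct calculation gives
\[
 |\varphi_\ell(s)|^2=\frac{1+B\sin^2s}{1+(v+B)s^2},\qquad
 \chi_\ell'(s)=\frac{\ell^{-3}}{s^{-2}+\ell^{-2}}-\frac{B\coth\ell}{\csc^2s+B}.
\]
The upper bound for the modulus is equivalent to $E+1/3-v\ge0$, which holds.
Using $k/2=\ell^{-3}-B\coth\ell$, the inequality
\begin{equation}\label{eq:phase}
 \chi_\ell'(s)\ge\frac{ks^2}{2(1+vs^2)}
\end{equation}
is equivalent to
\[
 \Bigl(E+\frac13-v\Bigr)\Bigl(\frac{\coth\ell}{s^2}+\frac L{\ell^2}\Bigr)
 \ge\frac k{2s^2}+\frac k{2\ell^2}.
\]
By \eqref{eq:series}, $(1/3-v)\coth\ell\ge k/2$, which accounts for the first
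term on the right. For the second, use
$Es^{-2}\coth\ell\ge1/(15\ell)\ge k/(2\ell^2)$ if $s<\pi$, and $EL\ge k/2$ if
$s>\pi$. Integrating \eqref{eq:phase} and applying Jensen's inequality gives
the lower bound for the phase. Lemma~\ref{lem:tilt} is proved.

\paragraph{The inequality $k\ge\frac65\ell v^2$.}
After clearing denominators and putting $z=2\ell$, it becomes
\[
 \tfrac14(\cosh2z-4\cosh z+3)-\tfrac5{16}z^3\sinh z
 +\tfrac34z^2(\cosh z-1)-\tfrac3{16}z^4\ge0.
\]
The left side is even and vanishes through order four. For even $N\ge6$, the
coefficient of $z^N/N!$ is $2^{N-2}-1-N(N-1)(5N-22)/16$. This is zero for
$N=6,8$ and positive for $N\ge10$.

\section{Scalar integrations}\label{app:integrals}
Recall that $R=(1+t^2/64)^{-1/2}$ and $c=10/3$. We have
\[
 \int_0^\infty R^m=\frac{4\sqrt\pi\,\Gamma(\frac{m-1}2)}{\Gamma(\frac m2)},\qquad
 \int_0^\infty t^{2j}R^m=\frac{64(2j-1)}{m-2j-1}\int_0^\infty t^{2j-2}R^m.
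\]
These give $\int R^{64}<1.269$, $\int t^2R^{64}<1.331$,
$\int t^4R^{63}<4.52$ and $\int t^6R^{63}<25.8$. Similarly,
\[
 \int_0^{\sqrt{128}}(1-t^2/128)^{64}dt
 =\frac{\sqrt{32\pi}\,\Gamma(65)}{\Gamma(65.5)}>1.246.
\]

\paragraph{The integral $N_0$.}
Every factor of $G$ is log-concave on $(\sqrt c,4)$. For the last factor, note
that $\theta$ is convex and $\log(\sin u/u)$ is concave and decreasing on
$(0,\pi)$. Direct evaluation gives
\[
 G(2)>1.32,\qquad G(2.5)>4.03,\qquad G(3)>3.07,\qquad G(3.5)>0.89.
\]
The average of a log-concave function over an interval is at least the
geometric mean of its end values. Thus
\[
 N_0>\tfrac12\bigl(\sqrt{1.32\cdot4.03}+\sqrt{4.03\cdot3.07}
 +\sqrt{3.07\cdot0.89}\bigr)>3.73.
\]

\paragraph{The integral $N_1$.}
The weight $t^4(c-t^2)$ has mass $2c^{7/2}/35$ on $[0,\sqrt c]$. After
normalization, $z=t^2/c$ has moments $5/9$ and $35/99$. So does the law with
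masses $8/63$ at $0$ and $55/63$ at $7/11$. The function
$(1+cz/64)^{-63/2}$ has negative third derivative. It therefore lies below
the quadratic that agrees with it at $0$ and is tangent at $7/11$. Hence
\[
 N_1\le\frac{2c^{7/2}}{35}
 \Bigl[\frac8{63}+\frac{55}{63}\Bigl(1+\frac{7c}{704}\Bigr)^{-63/2}\Bigr]<1.71.
\]

\paragraph{The integral $N_2$.}
Multiply the integrand by $t/4\ge1$ and put $\rho=t^2$. With
$f(\rho)=\rho^2(\rho-c)$, repeated integration by parts gives
\[
 N_2\le\frac18\int_{16}^\infty f(\rho)\Bigl(1+\frac\rho{64}\Bigr)^{-63/2}d\rho
 =\frac18\Bigl(\frac45\Bigr)^{63/2}\sum_{j=0}^3
 \frac{80^{j+1}f^{(j)}(16)}{\prod_{i=0}^j(30.5-i)}<1.71.
\]
Here the sum is less than $15343$, and $(4/5)^{63/2}<8.86\cdot10^{-4}$.

\end{document}
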